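\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\spinc}{\mathrm{Spin}^c}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Equivariantly slice amphichiral knots]{Characterizing equivariantly slice strongly negative amphichiral knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyle and Issa obstructed equivariant slice disks for strongly negative amphichiral knots using the determinant and a lattice embedding condition. We prove that the lattice condition is necessary and sufficient for prime knots of braid index three, and that the determinant condition is optimal. We also show that an amphichiral two-bridge knot is equivariantly slice whenever it is slice. Finally, we construct equivariant slice disks for $12a_{458}$, $12a_{477}$ and $12a_{887}$, which completes the classification for prime knots through 12 crossings.
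\end{abstract}
\maketitle

\section{Introduction}
Let $(K,\sigma)$ be a \emph{strongly negative amphichiral} knot, so that $\sigma$ is a smooth involution of $(S^3,K)$ whose fixed set consists of two points of $K$. We call two such pairs \emph{equivalent} if they are conjugate by a diffeomorphism of $S^3$, which may reverse orientation. We work in the smooth category and compare the following two properties.

\begin{definition}
The pair $(K,\sigma)$ is \emph{equivariantly slice} if some involution of $B^4$ extending $\sigma$ preserves a slice disk for $K$. A \emph{ribbon pair} for $(K,\sigma)$ is a pair of disjoint bands, exchanged by $\sigma$, along which surgery turns $K$ into the 3-component unlink.
\end{definition}

A ribbon pair produces an equivariant slice disk (Lemma \ref{lem:cap}). In the other direction, Boyle and Issa \cite[Theorems 1.2 and 1.3]{BI} found two necessary conditions for equivariant sliceness. First, $\det(K)$ must be the square of a sum of two squares. Second, given an alternating symmetric diagram, the Goeritz lattice must embed in the standard lattice of the same rank so that an associated set of $\spinc$-structures is invariant. We call this the \emph{lattice condition} and recall it in Section \ref{sec:lattice}. There is also a Fox--Milnor type condition due to Kawauchi \cite{Kaw}; see \cite{BC2}.

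Our first result is a converse to the second obstruction. Let $s_1,s_2$ be the standard generators of $B_3$, and put $L=s_1$ and $R=s_2^{-1}$. Let $w\mapsto w^\T$ be the anti-automorphism of $B_3$ exchanging $L$ and $R$. The closure of $ww^\T$ about the axis $z_1=0$ in $S^3\subset\mathbb{C}^2$ can be made invariant under $\sigma(z_1,z_2)=(\bar z_1,-z_2)$. We denote this symmetric link by $K(w)$. A \emph{word} will mean a possibly empty product of $L$'s and $R$'s, with no inverses. If $w$ is a word then the diagram $K(w)$ is alternating.

\begin{theorem}\label{thm:braid}
Let $(K,\sigma)$ be a prime strongly negative amphichiral knot of braid index three. Then $(K,\sigma)$ is equivalent to $K(w)$ for some word $w$, and the following are equivalent.
\begin{enumerate}
\item $(K,\sigma)$ is equivariantly slice.
\item $(K,\sigma)$ has a ribbon pair.
\item The diagram $K(w)$ satisfies the lattice condition.
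\item $(K,\sigma)$ is equivalent to $K(x^\T L^2x)$ for a word $x$, or to $K(R^yLR^y)$ for an even $y\geq2$.
\end{enumerate}
\end{theorem}

We do not assume here that $K$ is slice. Without the symmetry the analogous statement fails: the closure of $(LR)^7$ is not slice, although its double branched cover bounds a rational homology ball \cite{AMMMPS}. Lattice embeddings for closed 3-braids were analyzed non-equivariantly by Lisca \cite{Lisca3} and Simone \cite{Simone}; see also Brejevs \cite{Brejevs} and Greene--Owens \cite{GO}. Our proof begins with Lisca's use of a characteristic vector. We then assemble the embedding into a triangulated surface, in a way reminiscent of Conway--Coxeter friezes \cite{CC}, and follow the symmetry on that surface.

The two families in Theorem \ref{thm:braid} show that the determinant obstruction cannot be improved.

\begin{corollary}\label{cor:det}
An integer is the determinant of an equivariantly slice strongly negative amphichiral knot if and only if it is the square of an odd sum of two squares.
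\end{corollary}

For two-bridge knots the symmetry turns out to impose no further condition. We write $C(c_1,\dots,c_r)$ for the two-bridge knot with continued fraction $c_1+1/(c_2+\cdots)$.

\begin{theorem}\label{thm:bridge}
For a non-trivial strongly negative amphichiral two-bridge knot $(K,\sigma)$, the following are equivalent: $K$ is slice; $(K,\sigma)$ is equivariantly slice; $(K,\sigma)$ has a ribbon pair; $K=C(k,2,k,k,2,k)$ for some $k\geq1$.
\end{theorem}

Boyle and Issa list the sixteen slice strongly negative amphichiral prime knots with at most 12 crossings. They decide equivariant sliceness for all but $12a_{458}$, $12a_{477}$ and $12a_{887}$. The problem of finishing this classification is raised again by Boyle and Chen \cite{BC1}. We settle the three remaining cases.

\begin{theorem}\label{thm:table}
Every strongly negative amphichiral symmetry of $12a_{458}$, $12a_{477}$ or $12a_{887}$ has a ribbon pair. Hence exactly eight of the sixteen symmetric knots in \cite[Section 7]{BI} are equivariantly slice, namely
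\[
8_9,\quad 10_{99},\quad 12a_{458},\quad 12a_{477},\quad 12a_{819},\quad 12a_{887},\quad 12a_{1269},\quad 12n_{462}.
\]
\end{theorem}

Thus the obstructions of \cite{BI} are complete for slice prime knots through 12 crossings. We have not been able to decide whether the lattice condition is sufficient for every alternating symmetric diagram.

\section{Symmetries and band moves}
In this section we collect the tools used to construct equivariant slice disks and to compare symmetries. The first lemma is used implicitly in \cite{BI}.

\begin{lemma}\label{lem:cap}
If $(K,\sigma)$ has a ribbon pair, then it is equivariantly slice.
\end{lemma}
\begin{proof}
Each band increases the number of components, so the unlink $U$ inherits an orientation from $K$, and $\sigma$ reverses it. An invariant component of $U$ therefore contains both fixed points. Hence $U=U_0\cup U_1\cup\sigma(U_1)$ with $U_0$ invariant. Apply Dehn's lemma to the longitude of $U_1$ in the quotient of the exterior of $U$. Lifting gives disjoint disks for $U_1$ and $\sigma(U_1)$, which are exchanged by $\sigma$ and miss $U_0$.

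The quotient of the exterior of $U_0$ is a solid Klein bottle, and every diffeomorphism of its boundary extends over it. So $(U_0,\sigma)$ is equivalent to a great circle with a linear involution, and $U_0$ bounds an invariant disk in $B^4$. The trace of the band moves, capped by these three disks at suitable radii, is an invariant slice disk.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $K$ be a hyperbolic knot.
\begin{enumerate}
\item Isotopic finite order diffeomorphisms of $(S^3,K)$ are conjugate.
\item If $K$ is invertible, or does not have period two, then it has at most one strongly negative amphichiral symmetry up to equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
Finite group actions on $S^3$ and on $S^3-K$ are conjugate to isometric actions \cite{DL}. Together with Mostow rigidity, this gives (1).

For (2), the isometry group acts faithfully on $K$ by the Smith conjecture, so it is cyclic or dihedral. A strongly negative amphichiral symmetry acts on $K$ as a reflection. Suppose that two such symmetries are not conjugate. Then the group is dihedral with two conjugacy classes of reflections, and all reflections reverse the orientation of $S^3$. Thus $K$ is not invertible. Moreover, there is a central involution $\rho$ which rotates $K$ and preserves the orientation of $S^3$. If $\rho$ were free, then in a linear model $\rho=-I$, and $\sigma\rho$ would be reflection in a 2-sphere. This would make $K$ composite or trivial. Hence $K$ has period two.
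\end{proof}

We will recognize unlinks by their groups. Consider a connected symmetric link diagram, on which $\sigma$ acts by a $\pi$-rotation followed by reflection in the projection sphere. Write $\bar x$ for the image of a region $x$. The checkerboard colours are exchanged, as one sees at a fixed point. Let $Q$ be the quotient of the link exterior by $\sigma$.

Dehn's presentation of the link group is carried by a 2-complex with a vertex above the diagram, a vertex below it, a downward edge through each region, and a square for each crossing. This complex can be chosen invariant, and $\sigma$ acts on it freely, exchanging the vertices. Therefore $\pi_1(Q)$ has one generator for each region, the relations $\bar x=x^{-1}$, and one relator
\begin{equation}\label{eq:dehn}
x_1x_2^{-1}x_3x_4^{-1}
\end{equation}
for each symmetric pair of crossings. Here $x_1,\dots,x_4$ are the regions around the crossing in cyclic order, and the overstrand separates $x_1$ from $x_2$. For an alternating diagram we may assume, after taking the mirror image if necessary, that \eqref{eq:dehn} is always read counterclockwise from a black region.

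Now attach a half-twisted band inside a region $a$, joining arcs which $a$ shares with regions $p,q\neq\bar a$. (These are the bands of length one used non-equivariantly by Owens and Swenton \cite{OS}.) Attach the image band in $\bar a$ as well. Then $a$ splits into regions $a$ and $a'$, and the generator $a$ is replaced by $a'$ at the crossings on one side of the band. There is one new relator, which is
\begin{equation}\label{eq:band}
ap^{-1}a'q^{-1}\quad\text{or}\quad aq^{-1}a'p^{-1}
\end{equation}
according to our choice of half twist.

\begin{lemma}\label{lem:free}
If the group presented after these band moves on a knot is free of rank two, then the bands are a ribbon pair.
\end{lemma}
\begin{proof}
The link group has index two in this group, so it is free of rank three. A link with this group is the 3-component unlink.
\end{proof}

\section{The lattice condition}\label{sec:lattice}
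In this section we restate the obstruction of \cite{BI} in terms of homology. Fix an alternating symmetric diagram. Its Tait graph has the black regions $v_0,\dots,v_n$ as vertices and the crossings as edges. The colour is immaterial, since $\sigma$ exchanges the two choices. The Goeritz lattice $\Lambda$ has basis $v_1,\dots,v_n$, and its Gram matrix is the reduced Laplacian of this graph. Let $v_i^*$ be the dual basis of $\Lambda^*$, and put $v_0^*=0$.

The double branched cover $Y$ has first homology $H=\Lambda^*/\Lambda$, which has odd order $\det(K)$. The vertical arc at a crossing between $v_i$ and $v_k$ lifts to a loop in the class $\pm(v_i^*-v_k^*)$. We call this the \emph{class of the crossing}. The involution $\sigma$ has two mutually inverse lifts $\widetilde\sigma$ to $Y$, and $\widetilde\sigma_*^2=-1$ on $H$; see \cite[Sections 2--4]{BI} for these facts. Since $\sigma$ permutes the crossing arcs, $\widetilde\sigma_*$ takes the class of a crossing to the class of its image, up to sign.

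\begin{definition}
The diagram satisfies the \emph{lattice condition} if there is a lattice $\Z^n$ with an orthonormal basis such that $\Lambda\subset\Z^n\subset\Lambda^*$ and $P=\Z^n/\Lambda\subset H$ is $\widetilde\sigma_*$-invariant.
\end{definition}

In \cite[Theorem 1.3]{BI} it is shown that for an equivariantly slice knot there is an embedding $\Lambda\subset\Z^n$ for which the $\spinc$-structures represented by characteristic vectors of $\Z^n$ form an invariant set. Since $|H|$ is odd, the first Chern class identifies $\spinc(Y)$ with $H$, equivariantly up to sign, and it identifies this set with $P$. So equivariant sliceness implies the lattice condition as stated here.

\section{Closed 3-braids}
In this section we prove Theorem \ref{thm:braid} and Corollary \ref{cor:det}. Let $\delta=LR^{-1}L=R^{-1}LR^{-1}$ be the half twist, so that $w^\T=\delta w^{-1}\delta^{-1}$. Rotating the disks of the braid fibration near a fixed point is an equivariant isotopy, so $K(w\delta)$ is equivalent to $K(w)$. We also use the representation
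\[
L\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad R\mapsto\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad RL^{-1}R\mapsto J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
It takes $w^\T$ to the transpose of $w$, and $u^\T Ju=J$ for every $u\in SL_2(\Z)$.

We first make the symmetry visible. For the symmetry types of closed 3-braids, see also \cite{Jung}.

\begin{lemma}\label{lem:visible}
A prime strongly negative amphichiral knot $(K,\sigma)$ of braid index three is equivalent to $K(w)$ for some word $w$.
\end{lemma}
\begin{proof}
Torus knots are chiral. So by Murasugi's normal form \cite{Mur3}, $K$ is the closure of $\delta^{2h}\omega$, where $\omega$ is a word containing both letters. The integer $h$ and the cyclic word $\omega$ are conjugacy invariants. By the Birman--Menasco classification \cite{BM}, any 3-braid representing $K$ is conjugate to this braid or to this braid read backwards. The inverse braid represents $K$ and is conjugate to $\delta^{-2h}\omega^\T$. Hence $h=0$, and the maximal runs of $L$ and of $R$ in $\omega$ have the same list of lengths. In particular $K$ is alternating, and so it is hyperbolic \cite{Men}. Since $K$ is prime, there are at least two runs of each letter.

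Suppose there are exactly two, and that one has length one. Then $\omega$ is cyclically $ww^\T$ with $w=L^yR$ or $R^yL$. The knot is two-bridge, hence invertible, and Lemma \ref{lem:unique}(2) finishes the proof.

Otherwise neither Tait graph can be disconnected by deleting two adjacent vertices. So every flype merely moves a crossing along its twist region, possibly turning the whole diagram over. The flyping theorem \cite{MT} says that an orientation-preserving homeomorphism between knots with reduced prime alternating diagrams is isotopic to a composite of flypes and homeomorphisms preserving the projection sphere. Apply it to the composite of $\sigma$ with reflection in that sphere. We find that $\sigma$ is isotopic to a finite order symmetry of the diagram, and by Lemma \ref{lem:unique}(1) it is conjugate to this symmetry. Having only two fixed points, both on $K$, the symmetry acts on the sphere by a $\pi$-rotation. It reverses the direction of the three nested Seifert circles, so it exchanges the inner and outer ones. This exhibits the diagram as $K(w)$.
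\end{proof}

\begin{proposition}\label{prop:ribbon}
If $K(x^\T L^2x)$ or $K(R^yLR^y)$ is a knot, then it has a ribbon pair.
\end{proposition}
\begin{proof}
Inserting a crossing into a braid is a band move. In the first family, insert $R^{-1}$ between the two displayed letters $L$, and make the symmetric insertion in the other half. The first half becomes $x^\T\delta x=\delta$, so the whole braid becomes $\delta\delta^\T=1$.

In the second family put $d=y+1$. Then $R^yLR^y=R^d\delta R^d=R^dL^{-d}\delta$, so the knot is equivalent to $K(R^dL^{-d})$, the closure of $R^dL^{-d}R^{-d}L^d$. This diagram is the union of two pretzel tangles $(d,-d)$ which are exchanged by $\sigma$. One is formed by the twist boxes $L^{\pm d}$, and the other by $R^{\pm d}$. In the first tangle, attach an untwisted band across a region between the two boxes, joining the two arcs of the middle strand. The boxes then cancel by Reidemeister II moves, leaving a split unknot and two crossingless arcs. Do the same symmetrically in the other tangle. The four arcs form a single unknot, so the result is the 3-component unlink.
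\end{proof}

\begin{proposition}\label{prop:main}
Let $w$ be a word such that $K(w)$ is a non-trivial knot satisfying the lattice condition. Then $w$ or $w^\T$ has the form $x^\T L^2x$, or the form $R^yLR^y$ with $y\geq2$ even.
\end{proposition}

\begin{proof}
The cyclic word $\omega=ww^\T$ has $n$ letters of each kind. For $n\leq2$ the only non-trivial knot is the figure-eight, whose determinant is not a square. So $n\geq3$.

The Tait graph is a wheel with hub $v_0$. Its rim edges are the letters $R$. The rim vertex $v_i$, for $i\in\Z/n$, has one spoke for each letter of the possibly empty run $L^{m_i}$ between two consecutive letters $R$. Thus $\sum m_i=n$ and
\[
\Big|\sum x_iv_i\Big|^2=\sum m_ix_i^2+\sum(x_i-x_{i+1})^2.
\]
Put $\rho_i=|v_i^*|^2$, which is also the $i$th coordinate of $v_i^*$. Applying the formula to $v_i^*$ gives
\begin{equation}\label{eq:res}
m_i\rho_i\leq1,\quad\text{with strict inequality if }m_i=1,
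\end{equation}
since equality forces all other $m_k$ to vanish.

\smallskip
\noindent\emph{The action of the symmetry.}
Let $G=H/P=\Lambda^*/\Z^n$. This is a non-zero group of odd order, on which $\widetilde\sigma$ induces an automorphism $j$ with $j^2=-1$. Let $c_i\in G$ be the class of $v_i^*$, so that $(m_i+2)c_i=c_{i-1}+c_{i+1}$.

Call the gaps between the letters of $\omega$ \emph{levels}, and index them by $t\in\Z/2n$ so that $\sigma$ acts by $t\mapsto-t$. If $t$ lies in the run of $v_i$, after $p$ of its letters, set
\[
(\ell_t,r_t)=(c_i,\ c_i-c_{i-1}+pc_i).
\]
Passing a letter multiplies this row vector on the right by the matrix of that letter. In particular $\ell_0$ and $r_0$ generate $G$. A letter $L$ next to level $t$ has class $\pm\ell_t$, and a letter $R$ has class $\pm r_t$. The two letters next to level $0$ are exchanged by $\sigma$, so we may choose the lift with $j\ell_0=r_0$. Then $jr_0=-\ell_0$, and induction on $t$ gives
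\begin{equation}\label{eq:j}
j\ell_t=r_{-t},\qquad jr_t=-\ell_{-t}.
\end{equation}

\smallskip
\noindent\emph{The shape of the embedding.}
Let $W=\sum v_i$. Then $W\cdot v_i=m_i\equiv|v_i|^2\pmod 2$. As $\Lambda$ has odd index in $\Z^n$, the vector $W$ is characteristic in $\Z^n$. Also $|W|^2=n$, so we can choose the orthonormal basis $e_1,\dots,e_n$ with $W=\sum e_k$. Any unit vector $e\in\Z^n$ with $e\cdot W=1$ is one of the $e_k$. Write $e_k=\sum_ib_{ik}v_i^*$, where $b_{ik}=v_i\cdot e_k$. Then
\[
\sum_ib_{ik}=1,\qquad \sum_kb_{ik}(b_{ik}-1)=|v_i|^2-v_i\cdot W=2.
\]
So each row of $(b_{ik})$ has exactly one entry in $\{-1,2\}$, and its other entries lie in $\{0,1\}$.

\smallskip
\noindent\emph{Case 1: some $v_i^*$ is one of the $e_k$.}
There is only one such $i$. Otherwise, deleting two of these coordinates would give $n$ vectors in $\Z^{n-2}$. Their Gram matrix would be positive semidefinite of nullity at least two, with non-positive off-diagonal entries forming a connected graph. This contradicts the Perron--Frobenius theorem. By \eqref{eq:res} we have $m_i=0$.

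For any vertex $v_i$ with $m_i=0$, read $\omega$ from its level as $RzR$. We claim that
\begin{equation}\label{eq:claim}
\rho_i=1\quad\Longleftrightarrow\quad z=uL^2u^\T\text{ for some word }u.
\end{equation}
Indeed, $\rho_i=1$ exactly when the Gram matrix of $\Lambda$ becomes singular on lowering its $i$th diagonal entry by one. This says that the recurrence $(m_k+2)x_k=x_{k-1}+x_{k+1}$, with $m_i$ replaced by $-1$, has a non-zero periodic solution. Equivalently, $zRL^{-1}R=zJ$ has trace $2$. Write $z=uz'u^\T$ with $u$ as long as possible, so that $\tr(zJ)=\tr(z'J)$. The word $z'$ has two more letters $L$ than $R$, and it begins and ends with the same letter. For a word $M$ with matrix entries $M_{ab}$ we have
\[
\tr(LMLJ)=M_{11}+M_{12}+M_{22},\qquad \tr(RMRJ)<0.
\]
So the trace is $2$ exactly when $z'=LML$ with $M$ a power of $R$. Counting letters shows that $M$ is then empty, which proves \eqref{eq:claim}.

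Thus $\omega=RuL^2u^\T R$. Since $c_i=0$, the vector $(\ell_t,r_t)$ at the level of $v_i$ is fixed by $L^{-1}$. The vector $\xi=(\ell,r)$ just before the displayed $L^2$ therefore satisfies
\[
\xi=\xi L^2u^\T(RL^{-1}R)u=\xi L^2J=(2\ell+r,-\ell).
\]
So $\ell+r=0$, which says that $r_t=0$ at the level in the middle of $L^2$. By \eqref{eq:j}, $\sigma$ takes this level to that of a vertex $v_{i'}$ with $m_{i'}=0$ and $c_{i'}=0$. Read from there, $\omega$ is $Ru^\T L^2uR$, so $\rho_{i'}=1$ by \eqref{eq:claim}. Hence $v_{i'}^*$ is one of the $e_k$, and $i'=i$.

It follows that $u=u^\T$, so $u=xx^\T$ for a word $x$. Moreover $\sigma$ exchanges the middle of $L^2$ with the level of $v_i$. The fixed levels are thus the midpoints of the two copies of $u$, and $w$ or $w^\T$ is $x^\T L^2x$.

\smallskip
\noindent\emph{Case 2: no $v_i^*$ is one of the $e_k$.}
Now every column of $(b_{ik})$ contains a $-1$. There are only $n$ entries in $\{-1,2\}$, so the non-zero entries of each column are exactly $1,-1,1$. Represent each column by a triangle whose corners are labelled by these three rows, and \emph{mark} the corner with entry $-1$. Call the two sides at the marked corner \emph{legs}, and the third side the \emph{hypotenuse}. In $G$, the class $c_i$ at the marked corner is the sum of the classes at the other two. The label $i$ occurs at $m_i+2$ corners.

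For $i\neq i'$, the product $v_i\cdot v_{i'}$ is the number of hypotenuses labelled $\{i,i'\}$ minus the number of legs so labelled. We may therefore glue every hypotenuse to a leg with the same labels, leaving one free leg labelled $\{i,i+1\}$ for each $i$. The result is a compact surface $F$ whose boundary is a single circle, with one vertex of each label. Every component has more legs than hypotenuses and so has boundary. Hence $F$ is connected. It has $n$ triangles, $2n$ edges and $n$ boundary vertices, so $\chi(F)$ is the number of interior vertices. Thus $F$ is a M\"obius band with no interior vertex, or a disk with one.

Call a boundary vertex with only one corner an \emph{ear}. Since each label occurs at least twice, an ear must have the same label as an interior vertex.

\smallskip
\noindent\emph{Case 2a: $F$ is a M\"obius band.}
There are no ears, so each triangle has exactly one boundary side, and the triangles form a cyclic strip. Go twice around the strip, following $\partial F$ once. At each triangle write $R$ if we follow its boundary side, and $L$ if we pass its opposite corner. This spells $\omega$. The levels correspond to the ends of the interior edges, with $t$ and $t+n$ the two ends of the same edge.

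Because hypotenuses are glued to legs, we either enter every triangle through its hypotenuse or leave every triangle through it. So there is a fixed sign $\varepsilon$ such that a triangle with boundary side $\{i,i+1\}$ and opposite label $k$ gives the relation $c_{i+1}-c_i=\varepsilon c_k$. That is, $r_t=\varepsilon\ell_{t+n}$ whenever $t$ is next to a letter $R$. This applies to the fixed levels $0$ and $n$. By \eqref{eq:j},
\[
\varepsilon\ell_0=r_n=j\ell_n=\varepsilon jr_0=-\varepsilon\ell_0.
\]
As $|G|$ is odd, $\ell_0=0$. Then $r_0=0$ and $G=0$, a contradiction.

\smallskip
\noindent\emph{Case 2b: $F$ is a disk.}
Let $p$ be the interior vertex, let $i$ be its label, and let $d$ be the number of triangles at $p$. No triangle has a repeated label, so $d\geq2$ and $p$ is not adjacent to the boundary vertex $i$. The neighbours $q_1,\dots,q_d$ of $p$ are distinct, because two edges to the same neighbour would enclose a bigon with no interior vertex.

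Each side opposite $p$ either lies in $\partial F$ or cuts off a triangulated polygon, and such a polygon contains an ear. The only possible ear is $i$, and $i$ is not among the $q_k$. So exactly one of these sides, say $q_dq_1$, cuts off a polygon $\Pi$, and $\Pi$ contains the ear $i$. The vertices $q_1,\dots,q_d$ are consecutive on $\partial F$. Counting corners gives
\[
m_i=d-1,\qquad m_{q_1},m_{q_d}\geq1,\qquad m_{q_2}=\dots=m_{q_{d-1}}=0.
\]

The triangle at the ear is marked at $i$, since its boundary sides are legs. It represents the unit vector $v_{i-1}^*-v_i^*+v_{i+1}^*=dv_i^*-v_i$, whose norm is $d^2\rho_i-d+1$. Hence $\rho_i=1/d$ and $v_i^*\notin\Z^n$. So $c_i\neq0$ while $dc_i=0$, and therefore $d\geq3$.

The boundary edges from $q_1$ to $q_d$ form a maximal run $R^{d-1}$. They are legs of triangles containing $p$, so their class is $\pm c_i$. The image of this run under $\sigma$ is the run of a vertex $v_{i'}$ with $m_{i'}=d-1$ and $c_{i'}=\pm jc_i$. We have $i'\neq i$, since $jc_i=\pm c_i$ would give $2c_i=0$. Now $dc_{i'}=0$, so
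\[
e=dv_{i'}^*-v_{i'}=v_{i'-1}^*-v_{i'}^*+v_{i'+1}^*
\]
lies in $\Z^n$. Its norm is odd because $e\cdot W=1$. By \eqref{eq:res} this norm is at most $d^2/(d-1)-d+1<3$. Thus $e$ is one of the $e_k$, and some triangle has labels $i'-1,i',i'+1$.

This triangle is not in $\Pi$. Indeed, $q_2,\dots,q_{d-1}$ are not vertices of $\Pi$, so it would give a second ear at $i'$. It therefore contains $p$. Hence $i'$ is one of the $q_k$ and is next to $i$ on $\partial F$. After reversing the cyclic order if necessary, $i'=q_1=i+1$.

Every diagonal of $\Pi$ now ends at $q_1$, as any other would cut off a second ear. So all triangles of $\Pi$ contain $q_1$, and there are $m_{q_1}=d-1$ of them. Starting at $i$, the numbers $m_k$ are thus
\[
d-1,\ d-1,\ \underbrace{0,\dots,0}_{d-2},\ 1,\ \underbrace{0,\dots,0}_{d-2}.
\]
With $y=d-1\geq2$, the cyclic word is $L^yRL^yR^yLR^y$, which is unchanged by reversal. Its closure is a knot only for even $y$. The symmetry must exchange the isolated $L$ with the isolated $R$, so $w$ or $w^\T$ is $R^yLR^y$.
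\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:braid}]
The first assertion is Lemma \ref{lem:visible}. Proposition \ref{prop:ribbon} gives $(4)\Rightarrow(2)$, Lemma \ref{lem:cap} gives $(2)\Rightarrow(1)$, and Section \ref{sec:lattice} gives $(1)\Rightarrow(3)$. Since $K(w)$ and $K(w^\T)$ are equivalent, Proposition \ref{prop:main} gives $(3)\Rightarrow(4)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:det}]
Necessity is \cite[Theorem 1.2]{BI}. For sufficiency, the Burau formula gives
\[
\det K(w)=\tr(ww^\T)-2=(w_{11}-w_{22})^2+(w_{12}+w_{21})^2,
\]
and $K(w)$ is a knot exactly when this is odd. By the Euclidean algorithm, every pair of coprime positive integers $(p,q)$ equals $(1,1)x$ for a word $x$. We compute
\[
x^\T L^2x=\begin{pmatrix}p^2&pq+1\\pq-1&q^2\end{pmatrix},\qquad
R^{d-1}LR^{d-1}=\begin{pmatrix}d&1\\d^2-1&d\end{pmatrix}.
\]
The corresponding determinants are $(p^2+q^2)^2$ and $d^4$. An odd sum of two squares has the form $d^2$ or $d^2(p^2+q^2)$, with $d$ odd and with $p,q$ positive, coprime and of opposite parity. Now use Proposition \ref{prop:ribbon}, and take the boundary connected sum of the equivariant slice disks at a fixed point.
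\end{proof}

\section{Two-bridge knots}
In this section we prove Theorem \ref{thm:bridge}. We use Lisca's classification \cite[Definition 1.1 and Corollary 1.3]{Lisca2}. It implies that a non-trivial slice two-bridge knot is, up to mirror image, $K(m^2,q)$ with $m\geq3$ odd and $0<q<m^2$, where $q\equiv\pm1\pmod m$ or $q=d(m\pm1)$ for an integer $d$.

\begin{proof}[Proof of Theorem \ref{thm:bridge}]
Suppose that $K=K(m^2,q)$ is slice. Amphichirality gives $q^2\equiv-1\pmod{m^2}$, which rules out $q\equiv\pm1\pmod m$. So $q=d(m+\varepsilon)$ with $\varepsilon=\pm1$, and
\[
d^2\equiv2\varepsilon m-1\pmod{m^2}.
\]
The bound $q<m^2$ gives $d\leq m+1$, and the congruence excludes $d=m$ and $d=m+1$. Hence $d^2<m^2$. If $\varepsilon=-1$ we get $d^2=(m-1)^2-2$, which is impossible. So $\varepsilon=1$ and $d^2=2m-1$. Write $d=2k+1$. The continued fraction $(k,2,k)$ has matrix $\left(\begin{smallmatrix}m-1&d\\d&2\end{smallmatrix}\right)$, whose square has first column $(m^2,q)$. Thus $K=C(k,2,k,k,2,k)$.

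This knot is hyperbolic and invertible. By Lemmas \ref{lem:cap} and \ref{lem:unique}, it remains to find a ribbon pair for one symmetry. Consider the alternating rational tangle whose Tait graph has a top vertex $N$, a bottom vertex $S$, and the following edges. On the left are $k$ parallel edges from $N$ to $S$. On the right are an edge $Nu$, an edge $uv$, and $k$ parallel edges from $v$ to $S$. From left to right, the white regions are
\[
f_0,\ f_1,\ \dots,\ f_k=f=g_0,\ g_1,\ \dots,\ g_k.
\]
Glue this tangle to its image under $\sigma$ so that $f_0=\bar S$ and $g_k=\bar N$. This gives a symmetric diagram of $C(k,2,k,k,2,k)$.

Around $N$ we meet the regions $f_0,\dots,f_k,\bar N,\bar u,\bar v$ in order. Attach a half-twisted band in $N$ between the arcs shared with $f_1$ and $\bar v$, together with its image. Keep the name $N$ for the part bordering $f_0$, and call the other part $M$. By \eqref{eq:dehn} and \eqref{eq:band}, for one choice of twist the relations are
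\begin{gather*}
f_1=NS^2,\qquad f_i=Mf_{i-1}^{-1}S\quad(2\leq i\leq k),\qquad M^{-1}=Mf^{-1}u=uf^{-1}v,\\
g_i=vg_{i-1}^{-1}S\quad(1\leq i\leq k),\qquad g_k=N^{-1},\qquad f_1=NvM.
\end{gather*}
The first and last give $v=S^2M^{-1}$. Solving the recursion for the $g_i$ backwards from $g_k$ gives $g_{k-i}=Sf_iM^{-1}$ for $1\leq i\leq k$. The identification $g_0=f$ therefore becomes $M=f^{-1}Sf$. Next, $u=fM^{-2}$, and the relation $M^{-1}=uf^{-1}v$ becomes $vM=fM^2f^{-1}$. This is redundant, as both sides equal $S^2$. The remaining relations express $f_{k-1},\dots,f_1,N$ in terms of $f$, $M$ and $S$. So the group is free on $S$ and $f$, and Lemma \ref{lem:free} applies.
\end{proof}

\section{Two knots of determinant 289}\label{sec:289}
In this section we construct two 12-crossing knots $K_1$ and $K_2$ with ribbon pairs, and identify them as $12a_{458}$ and $12a_{887}$. Their Tait graphs have vertices $a,\dots,g$. The faces have the following counterclockwise boundaries.
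\[
\begin{array}{c|ccccccc}
&\bar a&\bar b&\bar c&\bar d&\bar e&\bar f&\bar g\\\hline
K_1&bedcf&ageb&adeg&acd&abc&ag&bfc\\
K_2&gbefc&abgc&aeb&dfe&acfd&ade&ab
\end{array}
\]
In each case, exchanging $x$ with $\bar x$ is a $\pi$-rotation of the sphere which takes the graph to its dual. Its fixed points lie on the arcs between $b,\bar b$ and between $d,\bar d$. So the associated alternating knot diagrams are strongly negative amphichiral. By \eqref{eq:dehn}, the groups $\pi_1(Q)$ have generators $a,\dots,g$ and relators
\begin{align*}
K_1:&\quad abbe,\ \ aecd,\ \ addc,\ \ bgce,\ \ afgb,\ \ acgf,\\
K_2:&\quad agbb,\ \ acbg,\ \ abce,\ \ aedf,\ \ afec,\ \ ddef.
\end{align*}
Here a relator $xyzw$ records a crossing surrounded by $x,\bar y,z,\bar w$, and its image.

\begin{proposition}\label{prop:289}
Both $K_1$ and $K_2$ have ribbon pairs.
\end{proposition}
\begin{proof}
For $K_1$, attach a half-twisted band in $a$ between the arcs shared with $\bar e$ and $\bar f$, together with its image. For one choice of twist the relators become
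\[
abbe,\quad a'ecd,\quad a'ddc,\quad bgce,\quad afgb,\quad a'cgf,\quad afa'e.
\]
Given the first relator, the last is equivalent to $fa'=b^2$. The relators other than the third can now be solved successively:
\[
g=c^{-1}b^{-2},\quad e=c^{-1}b^2cb^{-1},\quad a=e^{-1}b^{-2},\quad f=a^{-1}bc,\quad a'=f^{-1}b^2,\quad d=c^{-1}bc.
\]
These give $a'e=(bc)^{-1}$ and $d^2=eb$, so the third relator is $a'd^2c=(a'e)bc=1$. Hence the group is free on $b$ and $c$.

For $K_2$, attach the band in $a$ between the arcs shared with $\bar f$ and $\bar g$. For one choice of twist the relators become
\[
agbb,\quad a'cbg,\quad abce,\quad aedf,\quad a'fec,\quad ddef,\quad aga'f.
\]
Given the first relator, the last is equivalent to $a'f=b^2$. The relators other than the sixth give successively
\[
e=b^{-2}c^{-1},\quad a=cb^2c^{-1}b^{-1},\quad g=a^{-1}b^{-2},\quad a'=b^2ab^{-1}c^{-1},\quad f=cba^{-1},\quad d=cbc^{-1}.
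\]
Then $d^2=ab$ and $ef=b^{-1}a^{-1}$, so the sixth relator is redundant. Again the group is free on $b$ and $c$. In both cases Lemma \ref{lem:free} applies.
\end{proof}

\begin{proposition}\label{prop:names}
We have $\{K_1,K_2\}=\{12a_{458},12a_{887}\}$. Each of these knots has a unique strongly negative amphichiral symmetry up to equivalence.
\end{proposition}
\begin{proof}
The abelianization $\pi_1(Q)\to\langle s\rangle$ sends $(a,\dots,g)$ to powers of $s$, with exponents $(-3,1,1,1,1,5,-3)$ for $K_1$ and $(1,1,1,1,-3,1,-3)$ for $K_2$. Fox calculus on the six relators gives, in both cases, the Alexander polynomial
\[
\Delta_Q(s)\doteq1+z^3-z^4,\qquad z=s-s^{-1}.
\]
By Hartley and Kawauchi \cite{HK}, $\Delta_K(s^2)\doteq\Delta_Q(s)\Delta_Q(-s)$. So both knots have
\[
\Delta_K(t)\doteq 1-9t+32t^2-63t^3+79t^4-63t^5+32t^6-9t^7+t^8
\]
and determinant $289$.

The diagrams are reduced, prime and alternating, so the knots are prime with crossing number 12. They are slice by Proposition \ref{prop:289}. By the table in \cite[Section 7]{BI}, each is therefore one of $12a_{458}$, $12a_{887}$ and $12a_{1105}$.

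Simplify a Tait graph by merging parallel edges and suppressing vertices of degree two. For $K_1$ the result is the wheel with four spokes. For $K_2$ it is a 3-connected graph with degrees $4,4,3,3,3,3$. For $12a_{1105}$, whose graph is given in \cite[Section 5]{BI}, it is the wheel with five spokes. These simplified graphs are self-dual and unchanged by flypes. So the three knots are distinct by \cite{MT}, which proves the first claim.

Both knots are hyperbolic by \cite{Men}. A knot of period two satisfies Murasugi's congruence \cite{MurP}
\[
\Delta_K(t)\doteq(1+t+\dots+t^{\lambda-1})h(t)^2\pmod2
\]
for some integer $\lambda$ and polynomial $h$. Here $\Delta_K\equiv(t^4+t+1)(t^4+t^3+1)$, which is square-free and differs from $1+t+\dots+t^8$. So neither knot has period two, and Lemma \ref{lem:unique}(2) applies.
\end{proof}

\section{The completed table}
In this section we finish the classification for prime knots through 12 crossings.

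\begin{proof}[Proof of Theorem \ref{thm:table}]
The knot $12a_{477}$ is the two-bridge knot $K(169,70)=C(2,2,2,2,2,2)$ \cite{KI}, so Theorem \ref{thm:bridge} applies to it. Propositions \ref{prop:289} and \ref{prop:names} treat $12a_{458}$ and $12a_{887}$. The other thirteen knots are decided in \cite{BI}, as recorded below.
\end{proof}

\begin{center}
\begin{tabular}{l|c|l}
Knots&Equivariantly slice&Reason\\\hline
$8_9$, $10_{99}$, $12a_{819}$, $12a_{1269}$, $12n_{462}$&Yes&ribbon pairs in \cite{BI}\\
$12a_{477}$&Yes&Theorem \ref{thm:bridge}\\
$12a_{458}$, $12a_{887}$&Yes&Section \ref{sec:289}\\
$10_{123}$, $12a_{435}$, $12a_{990}$&No&determinant \cite{BI}\\
$12a_{1019}$, $12a_{1225}$, $12n_{706}$&No&determinant \cite{BI}\\
$12a_{1105}$, $12a_{1202}$&No&lattice condition \cite{BI}
\end{tabular}
\end{center}

\begin{thebibliography}{AMM+21}
\bibitem[AMM+21]{AMMMPS} P. Aceto, J. Meier, A. N. Miller, M. Miller, J. Park and A. I. Stipsicz, \emph{Branched covers bounding rational homology balls}, Algebr. Geom. Topol. 21 (2021).
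\bibitem[BC22a]{BC1} K. Boyle and W. Chen, \emph{Negative amphichiral knots and the half-Conway polynomial}, arXiv:2206.03598.
\bibitem[BC22b]{BC2} K. Boyle and W. Chen, \emph{Equivariant topological slice disks and negative amphichiral knots}, arXiv:2207.12593.
\bibitem[BI21]{BI} K. Boyle and A. Issa, \emph{Equivariantly slicing strongly negative amphichiral knots}, arXiv:2109.01198.
\bibitem[BM93]{BM} J. S. Birman and W. W. Menasco, \emph{Studying links via closed braids III: classifying links which are closed 3-braids}, Pacific J. Math. 161 (1993).
\bibitem[Bre23]{Brejevs} V. Brejevs, \emph{On slice alternating 3-braid closures}, Pacific J. Math. 324 (2023).
\bibitem[CC73]{CC} J. H. Conway and H. S. M. Coxeter, \emph{Triangulated polygons and frieze patterns}, Math. Gaz. 57 (1973).
\bibitem[DL09]{DL} J. Dinkelbach and B. Leeb, \emph{Equivariant Ricci flow with surgery and applications to finite group actions on geometric 3-manifolds}, Geom. Topol. 13 (2009).
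\bibitem[GO22]{GO} J. E. Greene and B. Owens, \emph{Alternating links, rational balls, and cube tilings}, arXiv:2212.06248.
\bibitem[HK79]{HK} R. Hartley and A. Kawauchi, \emph{Polynomials of amphicheiral knots}, Math. Ann. 243 (1979).
\bibitem[Jun26]{Jung} H. Jung, \emph{Amphichiral knots: odd braid index and symmetry classification in the three-braid case}, arXiv:2609.12295.
\bibitem[Kaw76]{Kaw} A. Kawauchi, \emph{$\widetilde H$-cobordism I}, Osaka J. Math. 13 (1976).
\bibitem[Lis07]{Lisca2} P. Lisca, \emph{Lens spaces, rational balls and the ribbon conjecture}, Geom. Topol. 11 (2007).
\bibitem[Lis17]{Lisca3} P. Lisca, \emph{On 3-braid knots of finite concordance order}, Trans. Amer. Math. Soc. 369 (2017).
\bibitem[LM]{KI} C. Livingston and A. H. Moore, \emph{KnotInfo: table of knot invariants}.
\bibitem[Men84]{Men} W. Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology 23 (1984).
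\bibitem[MT93]{MT} W. Menasco and M. Thistlethwaite, \emph{The classification of alternating links}, Ann. of Math. 138 (1993).
\bibitem[Mur71]{MurP} K. Murasugi, \emph{On periodic knots}, Comment. Math. Helv. 46 (1971).
\bibitem[Mur74]{Mur3} K. Murasugi, \emph{On closed 3-braids}, Mem. Amer. Math. Soc. 151 (1974).
\bibitem[OS21]{OS} B. Owens and F. Swenton, \emph{An algorithm to find ribbon disks for alternating knots}, arXiv:2102.11778.
\bibitem[Sim23]{Simone} J. Simone, \emph{Classification of torus bundles that bound rational homology circles}, Algebr. Geom. Topol. 23 (2023).
\end{thebibliography}

\end{document}
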